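\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\renewcommand\vec{\bm}
\newcommand{\n}[1]{\|{#1}\|}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cZ}{\mathcal{Z}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}

\title[Optimal exponents for sets with few products]{Optimal exponents in the Elekes--R\'{o}nyai theorem for sets with few products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F\in\mathbb{C}[x_1,\dots,x_n]$ have degree $d$ and $M$ non-constant monomials, whose exponent vectors span $\mathbb{Q}^n$. We prove that every finite set $A\subseteq\mathbb{C}$ with $|A\cdot A|\le K|A|$ satisfies
\[ |F(A,\dots,A)|\gg_{d,n}|A|^nK^{-Cn\min\{\log 2dM,\ n\log 2n\}}, \]
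where $C$ is an absolute constant. For each fixed degree the exponent of $K$ is $O(n\log n)$, which is best possible, and it is $O(n^2\log n)$ whatever the degree. The method also gives
\[ |kA|+|A^{(k)}|\gg_k|A|^{c\log k/\log\log k} \]
for all finite $A\subseteq\mathbb{C}$, matching a construction of Bloom, Sawin, Schildkraut and Zhelezov. The proofs combine the weak polynomial Freiman--Ruzsa theorem with the geometry of the Weil height.
\end{abstract}

\maketitle

\section{Introduction}

Let $F\in\mathbb{C}[x_1,\dots,x_n]$ have degree $d$ and let $A\subseteq\mathbb{C}$ be finite. A line of work beginning with Elekes and R\'onyai \cite{ER} asks when the set
\[ F(A,\dots,A)=\{F(\vec a):\vec a\in A^n\} \]
is much larger than $A$. If $A$ is multiplicatively structured, one may hope to come close to the trivial upper bound $|A|^n$. We measure this structure by a number $K\ge1$ for which the product set satisfies $|A\cdot A|\le K|A|$. Bounds of this kind were obtained for particular families of polynomials by Chang \cite{Ch03}, Bourgain--Chang \cite{BC}, Hanson--Roche-Newton--Zhelezov \cite{HRNZ} and Pohoata \cite{Po}.

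The general case was taken up by Mudgal \cite{Mu}. He calls $F$ \emph{degenerate} if it is a polynomial in $n-1$ monomials with rational exponents. Such an $F$ takes only $O_{F,K}(|A|^{n-1})$ values on $A^n$. For every non-degenerate $F$, he proved that
\[ |F(A,\dots,A)|\gg_{d,n}|A|^n2^{-O_{d,n}((\log 2K)^{3+o(1)})}. \]
He also showed, for real sets, that the weak polynomial Freiman--Ruzsa conjecture would give
\begin{equation}\label{poly}
|F(A,\dots,A)|\gg_{d,n}|A|^nK^{-\gamma}
\end{equation}
for some $\gamma$ depending on $d$ and $n$. That conjecture is now a theorem of Gowers, Green, Manners and Tao \cite{GGMT}. Harrison, Mudgal and Schmidt \cite[Theorem 1.8]{HMS} have since established \eqref{poly} over $\mathbb{C}$, as part of a result that also covers subsets of $A$ and other algebraic groups. To our knowledge this is the strongest bound so far.

What remains is to find the exponent. Let $\gamma(d,n)$ be the infimum of those $\gamma$ for which \eqref{poly} holds for all non-degenerate $F$ of degree $d$ and all $A$ and $K$. The known proofs bound the fibres of $F$ by counting solutions of unit equations, and this is expensive. If $F$ has $M$ non-constant monomials, the argument of \cite{Mu}, which uses the estimate of Amoroso--Viada \cite{AV}, gives $\gamma=O(M^5\log 2M)$. Here $M$ can be as large as $\binom{n+d}{d}-1$. Our main result is the following.

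\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $F\in\mathbb{C}[x_1,\dots,x_n]$ be non-degenerate, with degree $d$ and $M$ non-constant monomials. Then every finite set $A\subseteq\mathbb{C}$ with $|A\cdot A|\le K|A|$ satisfies
\[ |F(A,\dots,A)|\gg_{d,n}\frac{|A|^n}{K^{Cn\min\{\log 2dM,\ n\log 2n\}}}. \]
\end{theorem}

Thus the exponent is logarithmic in the number of monomials, and it is also bounded in terms of $n$ alone. For instance, when $n=2$ one absolute exponent serves for all non-degenerate polynomials. In the other direction, the sets of units used by Bloom, Sawin, Schildkraut and Zhelezov \cite{BSSZ} give the following obstruction.

\begin{Proposition}\label{opt}
There is an absolute constant $c>0$ such that the following holds. Let $d\ge1$, $n\ge2$ and $F=x_1^d+\dots+x_n^d$. Then for arbitrarily large $K$ there is a finite set $A\subseteq\mathbb{C}$ with $|A\cdot A|\le K|A|$ and
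\[ |F(A,\dots,A)|\ll_{d,n}|A|^nK^{-cn\log n}. \]
\end{Proposition}

Since $M\le(n+1)^d$, these two results show that for $n\ge2$,
\begin{equation}\label{gam}
n\log n\ll\gamma(d,n)\ll\min\{d,n\}\,n\log n .
\end{equation}
This determines the order of $\gamma(d,n)$ for every fixed $d$. Theorem \ref{main} is likewise of the right order for the class of polynomials with $dM\le n^{O(1)}$. We have not been able to decide whether $\gamma(d,n)\ll n\log n$ holds uniformly in $d$; for dense polynomials of large degree, \eqref{gam} leaves a gap of a factor of $n$.

The exponent $n\log n$ is exactly what is needed in the many-fold sum-product problem. Write $kA$ and $A^{(k)}$ for the $k$-fold sumset and product set of $A$. Sharpening \cite{BC}, P\'alv\"olgyi and Zhelezov \cite{PZ} showed that for sets of integers, one of these has size at least $|A|^{c\log k/\log\log k}$. For real sets, it is recorded in \cite{BSSZ} that \cite{GGMT,Mu} give the exponent $(\log k)^c$. The same paper constructs arbitrarily large real sets with
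\[ \max\{|kA|,|A^{(k)}|\}\le|A|^{C\log k/\log\log k}, \]
and suggests that this is best possible. We confirm this.

\begin{theorem}\label{bc}
There is an absolute constant $c>0$ such that for every $k\ge3$ and every finite set $A\subseteq\mathbb{C}$, one has
\[ |kA|+|A^{(k)}|\gg_k|A|^{c\log k/\log\log k}. \]
\end{theorem}

We do not improve the known bounds for unit equations. Instead, we use them only to dispose of sets that are very large in terms of $K$. For such sets there is no loss at all, by a routine variant of the arguments in \cite{Ch06,HMS,Mu}.

\begin{Proposition}\label{large}
There is a constant $C'=C'(d,n)$ such that if $F$ and $A$ are as in Theorem \ref{main} and $|A|\ge(2K)^{C'}$, then $|F(A,\dots,A)|\gg_{d,n}|A|^n$.
\end{Proposition}

We may therefore suppose that $\log|A|\ll_{d,n}\log 2K$, and the constant here never reaches the exponent of $K$. By \cite{GGMT}, much of $A$ lies in a coset of a group of rank $r\ll\log 2K$, on which the Weil height is an $\ell^1$-norm. For the first bound in Theorem \ref{main}, we look for $n$ balls in this norm, each containing many points of $A$, such that $F$ is boundedly many-to-one on their product. It suffices that the monomials of $F$, evaluated at the centres, have well separated absolute values at enough places. The main new step, Lemma \ref{pin}, shows that either such centres exist or a large part of $A$ lies in a single small ball. Its loss depends on $r$ but not on the number of places. For the second bound we prove a gap principle in coordinates adapted to a Newton polytope, so that the size of the gap is independent of the degree.

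Several ingredients have a history. Covering a group by balls in the height norm, and treating small points separately, is standard for unit equations \cite{BS,ESS}, and gap principles go back to Mumford \cite{Mum}. Lemma \ref{small} is a quantitative use of Bilu's equidistribution theorem \cite{Bi}, proved by an energy argument of the type in \cite{FR}. The auxiliary polynomial in \S5 gives an elementary form of an inequality of Zhang \cite{Zh}; compare \cite{DP}. Lemma \ref{pin} rests on Lewis's change of density \cite{Le}. A simpler selection of popular values of valuations is used over a fixed number field in \cite{ZZW}. The exceptional set in \S2 and the pigeonholing in \S7 are taken from \cite{Mu}.

The paper is organised as follows. In \S2 we make some reductions and prove Proposition \ref{opt}, and \S3 collects the tools we need. The two estimates behind Theorem \ref{main} occupy \S4 and \S5. We deduce Proposition \ref{large} and Theorem \ref{main} in \S6, and Theorem \ref{bc} in \S7.

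\textbf{Notation.} Constants implied by $\ll$, $\gg$ and $O(\cdot)$ are absolute unless subscripts say otherwise. Logarithms are natural. Vectors of variables are in boldface and are multiplied coordinatewise, and $\vec x^{\alpha}=x_1^{\alpha_1}\cdots x_n^{\alpha_n}$. All finite sets are non-empty, and all multiplicative groups of finite rank are finitely generated.

\section{Non-degenerate polynomials and extremal examples}

Our results are trivial when $n=1$, so let $n\ge2$. Discarding the constant term, we write
\[ F(\vec x)=\sum_{\alpha\in\cI}c_\alpha\vec x^\alpha, \]
where $0\notin\cI$, $|\cI|=M$ and all $c_\alpha\neq0$. By \cite[Proposition 2.1]{Mu}, $F$ is non-degenerate if and only if $\cI$ spans $\mathbb{Q}^n$. We assume this throughout, so that $M\ge2$. If a basis contained in $\cI$ has determinant $\Delta$, then its monomials determine $x_1^\Delta,\dots,x_n^\Delta$. Hence
\begin{equation}\label{fin}
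\text{the map }\vec x\mapsto(\vec x^\alpha)_{\alpha\in\cI}\text{ is $O_{d,n}(1)$-to-one on }(\mathbb{C}^\times)^n.
\end{equation}

Let $\cZ$ be the set of points at which some non-empty subsum of $\sum_\alpha c_\alpha\vec x^\alpha$ vanishes. The Schwartz--Zippel lemma gives $|A^n\cap\cZ|\le2^Md|A|^{n-1}$. Consequently, for any $L\ge1$,
\begin{equation}\label{count}
\text{if $F$ is at most $L$-to-one on $A^n\setminus\cZ$, then }|F(A,\dots,A)|\gg_{d,n}|A|^n/L.
\end{equation}

In proving lower bounds we may remove $0$ from $A$, which changes $|A|$ and $K$ by a factor of at most $2$. We may also assume that all numbers involved are algebraic. Indeed, consider the $\mathbb{Q}$-algebra generated by the elements of $A$, the coefficients $c_\alpha$, the non-zero elements of $A-A$, and the inverses of all of these. By the Nullstellensatz it has a homomorphism to $\Qb$. This preserves $|A|$ and $\cI$, and it does not increase $|A^{(k)}|$ or $|F(A,\dots,A)|$. From \S3 onwards, therefore, $A\subseteq\Qb^\times$ and $F\in\Qb[x_1,\dots,x_n]$.

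\begin{proof}[Proof of Proposition \ref{opt}]
It suffices to find $U\subseteq\mathbb{C}^\times$ with $|U\cdot U|\le K|U|$ and $|nU|\ll_n|U|^nK^{-cn\log n}$, since we can then take $A=\{x:x^d\in U\}$. For bounded $n$, the set $U=\{1,\dots,K\}$ will do.

For large $n$ we use the following facts from \cite[\S3]{BSSZ}. There are an absolute constant $C_1\ge1$ and totally real fields of arbitrarily large degree $D$ such that, for all $X,Y\ge1$:
\begin{itemize}
\item at most $(2X+1)^D$ integers of the field have all conjugates in $[-X,X]$;
\item the set $U(Y)$ of units whose conjugates all have modulus in $[e^{-Y},e^Y]$ satisfies $Y^{D-1}C_1^{-D}\le|U(Y)|\le10(5Y+1)^{D-1}$.
\end{itemize}
Put $U=U(n)$ and $K=(11C_1)^D$. Then $|U\cdot U|\le|U(2n)|\le K|U|$, while $|nU|\le(2ne^n+1)^D\le e^{3nD}$. So for $n\ge(e^3C_1)^2$,
\[ \frac{|U|^n}{|nU|}\ge n^{-n}\Big(\frac{n}{e^3C_1}\Big)^{nD}\ge n^{-n}n^{nD/2}=n^{-n}K^{cn\log n}, \]
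with $c=1/(2\log 11C_1)$.
\end{proof}

\section{Preparatory lemmata}

We refer to \cite{BG} for heights. Fix a number field $\mathbb{L}$ containing the finitely many numbers under discussion. For a place $v$ of $\mathbb{L}$, let $|\cdot|_v$ extend the usual absolute value on $\mathbb{Q}_v$, and put $w_v=[\mathbb{L}_v:\mathbb{Q}_v]/[\mathbb{L}:\mathbb{Q}]$. Then $\sum_{v\mid\infty}w_v=1$. For $x\neq0$, define
\[ \ell_v(x)=w_v\log|x|_v,\qquad \ell(x)=(\ell_v(x))_v,\qquad \n{x}=\sum_v|\ell_v(x)|. \]
The product formula says that $\sum_v\ell_v(x)=0$. Thus $\n x$ is twice the Weil height of $x$ and does not depend on $\mathbb{L}$. We have
\begin{equation}\label{ht}
\n{x/y}=2\sum_v\max\{\ell_v(x),\ell_v(y)\}\quad\text{and}\quad\n{1-x}\le\n x+2\quad(x\ne1).
\end{equation}
Diameters refer to the pseudometric $\n{x/y}$, and $B(a,R)=\{x:\n{x/a}\le R\}$. The map $\ell$ sends a group of rank $r$ into a real vector space of dimension at most $r$. Comparing volumes around a maximal separated subset gives the following.

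\begin{lemma}\label{cover}
A finite set $X$ of diameter at most $R$, lying in a coset of a group of rank at most $r$, is covered by at most $(1+2R/R')^r$ balls of radius $R'$ with centres in $X$.
\end{lemma}

We will use the Pl\"unnecke--Ruzsa inequality \cite{TV}: if $|A\cdot A|\le K|A|$, then $|A^{(k)}/A^{(l)}|\le K^{k+l}|A|$ for all $k,l\ge0$. We also need \cite[Theorem 1.3]{GGMT}: if $B\subseteq\mathbb{Z}^D$ is finite and $|B+B|\le K|B|$, then some subset of $B$ of size at least $K^{-O(1)}|B|$ has affine dimension $O(\log K)$. The next lemma is a known consequence (see \cite{HMS}), and we include the deduction.

\begin{lemma}\label{pfr}
If $|A\cdot A|\le K|A|$, then $A$ is covered by $(2K)^{O(1)}$ cosets of a group $\Gamma\le\Qb^\times$ of rank $O(\log 2K)$.
\end{lemma}

\begin{proof}
Let $\pi$ be the quotient of the group generated by $A$ by its torsion subgroup, and let $m$ be the size of the largest fibre of $\pi$ on $A$. Multiplying by that fibre shows that $m|\pi(A)|\le K|A|$ and $m|\pi(A\cdot A)|\le K^3|A|$. Let $B\subseteq\pi(A)$ consist of the points whose fibres have size at least $m/2K$. These fibres contain at least half of $A$, so $|B|\ge|A|/2m$ and $|B\cdot B|\le2K^3|B|$.

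Applying the theorem just quoted to $B$ and pulling back, we find $A'\subseteq A$ with $|A'|\ge(2K)^{-O(1)}|A|$ lying in a coset of a group $\Gamma$ of rank $O(\log 2K)$. If $a_1,\dots,a_t\in A$ lie in distinct cosets of $\Gamma$, then the sets $a_iA'$ are disjoint. Hence $t\le K|A|/|A'|$.
\end{proof}

For a finite set $Y\subseteq\Qb^\times$, let $J(Y)$ be the number of $j\in\mathbb{Z}$ such that $2^{j-1}<\n y\le2^j$ for some $y\in Y$.

\begin{lemma}\label{scales}
For every $k\in\mathbb{N}$, we have $J(Y)\le3k|Y^{(k)}|^{1/k}$.
\end{lemma}

\begin{proof}
Restricting $j$ to a residue class modulo $3$, we find $y_1,\dots,y_t\in Y$ with $t\ge J(Y)/3$ and $\n{y_{i+1}}>4\n{y_i}>0$. By the triangle inequality, distinct subsets of these have distinct products. So either $t<k$ or $(t/k)^k\le\binom tk\le|Y^{(k)}|$.
\end{proof}

The following bound is due to Amoroso--Viada \cite{AV}, refining \cite{ESS}. It is needed only for Proposition \ref{large}.

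\begin{lemma}\label{av}
Let $\Gamma\le\mathbb{C}^\times$ have rank $r$ and let $b_1,\dots,b_l\in\mathbb{C}^\times$. Then $b_1z_1+\dots+b_lz_l=1$ has at most $(8l)^{4l^4(l+lr+1)}$ solutions in $\Gamma^l$ with no vanishing subsum.
\end{lemma}

Our last preliminary concerns solutions of small height. It is important that the threshold
\[ \eta(l)=(2l)^{-12} \]
decays only polynomially.

\begin{lemma}\label{small}
Let $l\ge2$ and $b_1,\dots,b_l\in\Qb^\times$. Consider the solutions $\vec z\in(\Qb^\times)^l$ of $\sum_ib_iz_i=0$ with $\n{z_i/z_j}\le\eta(l)$ for all $i,j$.
\begin{enumerate}
\item[(i)] There are $O_l(1)$ equations of the form $z_i=\lambda z_j$, with $i\neq j$, such that each solution satisfies one of them.
\item[(ii)] Up to scalar multiples, only $O_l(1)$ solutions have no vanishing proper subsum.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\eta=\eta(l)$, $\delta=\eta^{1/2}$ and $\kappa=1-\delta$. Regard each archimedean place as an embedding into $\mathbb{C}$. We first claim that any $N\ge1/\eta$ distinct numbers $y_1,\dots,y_N$ with $\n{y_s}\le\eta$ satisfy
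\begin{equation}\label{equi}
\sum_{v\mid\infty}w_v\Big|\frac1N\sum_{s=1}^N\frac{y_s}{|y_s|_v}\Big|_v\le4\delta^{1/2}.
\end{equation}
For $s\ne t$, let $\lambda_v=\log(|y_s-y_t|_v/\max\{|y_s|_v,|y_t|_v\})$. This is non-positive at finite places, so the product formula and \eqref{ht} give $\sum_{v\mid\infty}w_v\lambda_v\ge-\eta$. At an archimedean place, $\lambda_v=\log|1-qe^{i\phi}|$, where $\phi=\phi_{v,s,t}$ is the argument of $y_s/y_t$ and $\log q=-|\log|y_s/y_t|_v|$. From the identity $|1-qe^{i\phi}|^2=(1-q)^2+4q\sin^2(\phi/2)$ we obtain
\begin{align*}
\lambda_v-\log|1-\kappa e^{i\phi}|&\le\log\max\{(1-q)/\delta,\ \kappa^{-1/2}\}\\
&\le|\log q|/\delta+\delta.
\end{align*}
As $\n{y_s/y_t}\le2\eta$, it follows that $\sum_{v\mid\infty}w_v\log|1-\kappa e^{i\phi_{v,s,t}}|\ge-4\delta$. For $s=t$ this sum equals $\log\delta$, so its average over all pairs $(s,t)$ is at least $-5\delta$. Expanding the logarithm as a power series, we get
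\[ \sum_{v\mid\infty}w_v\sum_{k\ge1}\frac{\kappa^k}{k}\Big|\frac1N\sum_s\Big(\frac{y_s}{|y_s|_v}\Big)^k\Big|_v^2\le5\delta. \]
Keeping only $k=1$ and applying the Cauchy--Schwarz inequality proves \eqref{equi}.

Now suppose that $\vec z^{(1)},\dots,\vec z^{(N)}$ are solutions, with $N\ge1/\eta$, such that for each $i\neq j$ the $N$ ratios $y_{ij}^{(s)}=z_i^{(s)}/z_j^{(s)}$ are distinct. Fix $v\mid\infty$, choose $j$ with $|b_j|_v$ maximal, and put $L_s=\sum_{i\ne j}|\log|y_{ij}^{(s)}|_v|$. Then
\[ \Big|1+\sum_{i\ne j}\frac{b_i}{b_j}\,\frac{y_{ij}^{(s)}}{|y_{ij}^{(s)}|_v}\Big|_v\le lL_s. \]
This is trivial if $L_s\ge1$. Otherwise it follows from the equation, since $|t-1|\le2|\log t|$ when $|\log t|\le1$. We average over $s$, bound the sums over $i$ by sums over all pairs $i\neq j$, and sum over $v$ with weights $w_v$. By \eqref{equi}, this gives $1\le4l^2\delta^{1/2}+l^3\eta<1$, a contradiction.

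A maximal family of solutions with distinct ratios therefore has fewer than $1/\eta$ members, and every solution shares a ratio with one of them. This proves (i). Part (ii) is clear for $l=2$. For $l\ge3$, substitute $z_i=\lambda z_j$ and merge the two terms. The new coefficient is non-zero because no proper subsum vanishes, so (ii) follows by induction.
\end{proof}

\section{Estimates for sets in multiplicative groups of small rank}

The aim of this section is the following lemma, which makes no assumption on the doubling of $A$.

\begin{lemma}\label{spt}
Let $A$ be a finite subset of a coset of a group of rank at most $r$, where $r\ge1$. Then
\[ |F(A,\dots,A)|\gg_{d,n}\bigg(\frac{|A|}{(J(A/A)+1)(2dM)^{O(r)}}\bigg)^n. \]
\end{lemma}

Put $p=M^{-2}$. For a finite set $X\subseteq\mathbb{L}^\times$, let $\omega_v(X)$ be the least length of a closed interval containing $\ell_v(x)$ for at least $p|X|$ elements $x\in X$. Let $\omega(X)=\sum_v\omega_v(X)$. We first show that a set with large $\omega(X)$ supplies the centres of a good box.

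\begin{lemma}\label{box}
If $R\ge1$ and $\omega(X)>24dMR$, then there is $\vec a\in X^n$ such that $F$ is $O_{d,n}(1)$-to-one on $B(a_1,R)\times\dots\times B(a_n,R)$.
\end{lemma}

\begin{proof}
Choose $\vec a\in X^n$ uniformly at random, and put
\[ g_v(\vec a)=\min_{\alpha\ne\beta\in\cI}|\ell_v(c_\alpha\vec a^\alpha)-\ell_v(c_\beta\vec a^\beta)|. \]
Given $\alpha\ne\beta$, pick $i$ with $\alpha_i\ne\beta_i$ and fix the other coordinates of $\vec a$. The corresponding difference is less than $\omega_v(X)/2$ only if $\ell_v(a_i)$ lies in a certain open interval of length at most $\omega_v(X)$. This has probability less than $p$. There are fewer than $M^2/2$ unordered pairs, so the mean of $g_v(\vec a)$ is at least $\omega_v(X)/4$. We may thus fix $\vec a$ with
\begin{equation}\label{gap}
\sum_vg_v(\vec a)>6dMR.
\end{equation}

Let $\vec x,\vec y$ lie in the box and satisfy $F(\vec x)=F(\vec y)$. By \eqref{fin}, it is enough to show that $S=\{\alpha\in\cI:\vec x^\alpha\ne\vec y^\alpha\}$ is empty. Suppose not. Enlarging $\mathbb{L}$ to contain the coordinates of $\vec x$ and $\vec y$ does not affect \eqref{gap}. We have
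\[ \sum_{\alpha\in S}c_\alpha\vec a^\alpha\xi_\alpha=0,\quad\text{where}\quad\xi_\alpha=(\vec x/\vec a)^\alpha\big(1-(\vec y/\vec x)^\alpha\big), \]
and \eqref{ht} gives $\n{\xi_\alpha}\le3dR+2\le5dR$. The two largest terms of this vanishing sum have equal absolute value at a finite place, and differ by a factor of at most $M$ at an archimedean place. Hence
\[ \sum_vg_v(\vec a)\le\sum_{\alpha\in S}\n{\xi_\alpha}+\log M\le6dMR, \]
contradicting \eqref{gap}.
\end{proof}

Next we treat sets all of whose subsets have small $\omega$. Restricting to a popular interval at each place in turn would be far too costly, since the number of places is not bounded in terms of the rank. We instead choose one place for each dimension.

\begin{lemma}\label{pin}
Let $X$ be a finite subset of a coset of a group of rank at most $r$, and let $g>0$. Suppose that $\omega(X')\le g$ for every non-empty $X'\subseteq X$. Then $X$ has a subset of diameter at most $g$ and size at least $(p^2/33)^r|X|$.
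\end{lemma}

\begin{proof}
After dilating $X$, the vectors $\ell(x)$ with $x\in X$ span a space $E$ of dimension $s\le r$. We may assume that $s\ge1$, and we keep only the finitely many coordinates $v$ that do not vanish on $E$. Given an inner product on $E$ with norm $|\cdot|$, define $f_v\in E$ by $\xi_v=\langle\xi,f_v\rangle$ for $\xi\in E$. By Lewis's theorem \cite{Le}, the inner product can be chosen so that
\begin{equation}\label{lewis}
\sum_v\frac{\langle\xi,f_v\rangle^2}{|f_v|}=|\xi|^2\qquad(\xi\in E).
\end{equation}
(One minimises $\sum_v|f_v|$ over inner products whose unit ball has a given volume, differentiates, and rescales.) Summing \eqref{lewis} over an orthonormal basis gives $\sum_v|f_v|=s$. The Cauchy--Schwarz inequality then yields
\begin{equation}\label{l1}
\sum_v|\xi_v|\le s^{1/2}|\xi|\qquad(\xi\in E).
\end{equation}
Similarly, if $P$ is the orthogonal projection onto a subspace of dimension $j$, then
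\begin{equation}\label{trace}
\sum_v|Pf_v|\ge\sum_v\frac{|Pf_v|^2}{|f_v|}=j.
\end{equation}

We construct sets $X=X_s\supseteq\dots\supseteq X_0$ and orthonormal vectors $e_s,\dots,e_1$ such that, for each $j$, the numbers $\langle\ell(x),e_j\rangle$ with $x\in X_{j-1}$ lie in an interval of length $g/s$. Suppose that $X_j$ and $e_s,\dots,e_{j+1}$ have been found, and let $P$ be the projection onto the orthogonal complement of these vectors. Fix $x_0\in X_j$, and for $x\in X_j$ put $\epsilon(x)=(I-P)\ell(x/x_0)$. Then $|\epsilon(x)|\le gs^{-1/2}$, so \eqref{l1} gives $\sum_v|\epsilon(x)_v|\le g$. Writing $\mu_v$ for the mean of $|\epsilon(x)_v|$ over $X_j$, we get $\sum_v\mu_v\le g$.

For each $v$, the difference between $\langle\ell(x),Pf_v\rangle$ and $\ell_v(x)-\epsilon(x)_v$ does not depend on $x$. Also, at most $p|X_j|/2$ elements have $|\epsilon(x)_v|>2\mu_v/p$. Hence, for at least $p|X_j|/2$ elements of $X_j$, the number $\langle\ell(x),Pf_v\rangle$ lies in one interval of length
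\[ h_v=\omega_v(X_j)+4\mu_v/p. \]
Since $\sum_vh_v\le5g/p$, inequality \eqref{trace} provides a place $v$ with $Pf_v\ne0$ and $h_v/|Pf_v|\le5g/(pj)$. Put $e_j=Pf_v/|Pf_v|$. An interval of length $5g/(pj)$ is covered by at most $6s/(pj)$ intervals of length $g/s$, so we can choose $X_{j-1}$ with
\[ |X_{j-1}|\ge\frac{p^2j}{12s}|X_j|. \]
As $s!\ge(s/e)^s$, we end with $|X_0|\ge(p^2/33)^s|X|$. Finally, $X_0$ has diameter at most $g$ by \eqref{l1}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{spt}]
Put $J=J(A/A)$ and
\[ t=\frac{|A|}{(J+1)(3201dM^5)^r}. \]
For $a\in A$, let $\rho(a)$ be the least $\rho\ge0$ with $|A\cap B(a,\rho)|\ge t$. This is the height norm of some element of $A/A$.

Suppose first that $\rho(a)\le1$ for some $a$. By Lemma \ref{cover}, there is a set $A_0\subseteq A$ of size at least $t(2dM)^{-O(r)}$ in a ball $B(b,\eta(M+1)/2d)$. For $\vec x\in A_0^n\setminus\cZ$, write $\vec x=b\vec u$. We view $F(\vec x)=m$ as a linear equation in the $M+1$ quantities $1$ and $\vec u^\alpha$, for $\alpha\in\cI$. Since $\vec x\notin\cZ$, we have $m\ne0$ and no proper subsum vanishes. By Lemma \ref{small}(ii) and \eqref{fin}, $F$ is $O_{d,n}(1)$-to-one on $A_0^n\setminus\cZ$, and we conclude by \eqref{count}.

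Otherwise, there is a power of two $R\ge1$ for which
\[ X=\{a\in A:R/2<\rho(a)\le R\} \]
has at least $|A|/J$ elements. Put $g=24dMR$. If some $X'\subseteq X$ has $\omega(X')>g$, then Lemma \ref{box} gives a box containing at least $t^n$ points of $A^n$ on which $F$ is $O_{d,n}(1)$-to-one, and we are done.

If there is no such $X'$, then Lemma \ref{pin} gives a subset of $X$ of diameter at most $g$ and size at least $(33M^4)^{-r}|A|/J$. By Lemma \ref{cover}, this subset is covered by at most $(97dM)^r$ balls of radius $R/2$ centred in $X$. One of them contains at least $t$ points of $A$. Its centre $a$ has $\rho(a)\le R/2$, contrary to the definition of $X$.
\end{proof}

\section{Estimates independent of the degree}

In this section $|A\cdot A|\le K|A|$, and $A'\subseteq A$ lies in a coset of a group of rank at most $r$. We put
\[ \Theta=K^n(65n^2)^{nr}\log 2|A|. \]
Varieties are closed subvarieties of $(\Qb^\times)^n$, and their degree is that of their closure in $\mathbb{P}^n$. Points count as translates of subtori.

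\begin{lemma}\label{fibre}
The polynomial $F$ is $O_{d,n}(\Theta^n)$-to-one on $(A')^n\setminus\cZ$.
\end{lemma}

We prove this by lowering the dimension of a fibre one step at a time. The degrees of the varieties that arise will affect the implied constants, but not $\Theta$.

\begin{lemma}\label{step}
Let $W$ be an irreducible variety of degree at most $D$ which is not a translate of a subtorus. Then $W\cap(A')^n$ is covered by $O_{D,n}(\Theta)$ hypersurfaces of degree $O_{D,n}(1)$, none of which contains $W$.
\end{lemma}

\begin{proof}
Let $k=\dim W$, and order the coordinates so that $x_1,\dots,x_k$ are algebraically independent on $W$. For each $i>k$, the projection of $W$ to the coordinates $x_1,\dots,x_k,x_i$ is dense in the zero set of an irreducible polynomial of degree at most $D$. If all these polynomials were binomials, then $W$ would be a translate of a subtorus. So one of them, say
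\[ P=\sum_{\alpha\in\cJ}b_\alpha\vec x^\alpha, \]
has at least three terms. Dividing by a monomial, we assume that $0\in\cJ$. A Laurent polynomial in these $k+1$ variables vanishes on $W$ if and only if it is a multiple of $P$. In particular, no binomial in them vanishes on $W$.

Let $\Lambda$ be the lattice of integer points in the span of $\cJ$, and let $p\le n$ now denote its rank. Among the differences of vertices of the convex hull of $\cJ$, choose $\beta_l=\alpha_l-\alpha_l'$, for $1\le l\le p$, spanning a parallelepiped of maximal volume. By Cramer's rule and convexity,
\begin{equation}\label{fat}
\cJ-\cJ\subseteq\Big\{\sum_lt_l\beta_l:|t_l|\le1\Big\}.
\end{equation}
Put
\[ \phi_l(\vec x)=(b_{\alpha_l}/b_{\alpha_l'})\vec x^{\beta_l}\quad\text{and}\quad H(\vec x)=\max_l\n{\phi_l(\vec x)}. \]

\smallskip
\emph{Claim.} Let $\rho\ge\rho_0>0$ and $H(\vec a)>4n^2\rho$. Let $U\subseteq W$ be a finite set such that $\n{(\vec u/\vec a)^{\beta_l}}\le\rho$ for all $\vec u\in U$ and all $l$. Then $U$ lies in a hypersurface of degree $O_{D,n,\rho_0}(1)$ which does not contain $W$.
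\smallskip

To prove the claim, we translate so that $\vec a=(1,\dots,1)$. For an integer $T\ge2$, let
\[ \Pi_T=\Big\{\sum_lt_l\beta_l:-T\le t_l<T\Big\}. \]
The Laurent polynomials with exponents in $\Pi_T\cap\Lambda$ form a space of dimension $N=\nu(2T)^p$, where $\nu\ll_{D,n}1$ is the index of $\sum_l\mathbb{Z}\beta_l$ in $\Lambda$. Let $S$ be the subspace of multiples of $P$. Newton polytopes add under multiplication, so $S$ has a basis consisting of the $\vec x^\gamma P$ with $\gamma\in\Lambda$ and $\gamma+\cJ\subseteq\Pi_T$. By \eqref{fat}, its dimension $s$ is at least $\nu(2T-2)^p$. Put $q=N-s$.

Consider the $s\times N$ matrix of coefficients of this basis, and let $\alpha$ be a vertex of the convex hull of $\cJ$. Order the $\gamma$ by a linear functional which is maximised on $\cJ$ only at $\alpha$. The columns $\gamma+\alpha$ then form a triangular matrix with $b_\alpha$ on the diagonal. Thus $\pm b_\alpha^s$ is a maximal minor.

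Suppose that every polynomial in our space that vanishes on $U$ lies in $S$. Then $S$ is cut out by vanishing at $q$ points $\vec u_1,\dots,\vec u_q\in U$. By duality of Pl\"ucker coordinates, the maximal minors of the coefficient matrix are, up to signs and a common factor, those of the $q\times N$ matrix $(\vec u_i^\gamma)$. Hence, for each $l$,
\[ (b_{\alpha_l}/b_{\alpha_l'})^s=\pm\Delta/\Delta' \]
for two non-zero maximal minors $\Delta,\Delta'$ of the latter matrix. Expanding these determinants and using \eqref{ht}, we find that
\[ \tfrac12\n{\Delta/\Delta'}\le\log q!+\sum_{i=1}^q\sum_v\max_{\gamma\in\Pi_T\cap\Lambda}\ell_v(\vec u_i^\gamma)\le q(\log N+Tp\rho). \]
Therefore
\[ H(\vec a)\le2\Big(\Big(\frac{T}{T-1}\Big)^p-1\Big)\big(\log(\nu(2T)^p)+Tp\rho\big). \]
As $T\to\infty$, the right side is $(2p^2+o(1))\rho+o(1)$. It is thus less than $4n^2\rho$ for some $T\ll_{D,n,\rho_0}1$. This contradiction proves the claim.

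We now divide $W\cap(A')^n$ according to the size of $H$. Put $\rho_1=\eta(|\cJ|)/2n$, so that $\rho_1\gg_{D,n}1$. If $H(\vec x),H(\vec a)\le\rho_1$, then \eqref{fat} gives $\n{(\vec x/\vec a)^{\alpha-\alpha'}}\le\eta(|\cJ|)$ for all $\alpha,\alpha'\in\cJ$. We fix one such point $\vec a$, if there is any, and apply Lemma \ref{small}(i) to the equation $P=0$ in the unknowns $(\vec x/\vec a)^\alpha$. It shows that the points with $H\le\rho_1$ lie on $O_{D,n}(1)$ binomial hypersurfaces. None of these contains $W$.

The remaining points fall into shells $2^{j-1}<H(\vec x)\le2^j$ with $2^j>\rho_1$. For every $m\in\mathbb{N}$, the set $Y_l=\phi_l((A')^n)$ satisfies
\[ |Y_l^{(m)}|\le|A^{(m)}|^n\le(K^m|A|)^n. \]
Lemma \ref{scales}, with $m=\lceil n\log 2|A|\rceil$, shows that only $O_n(K^n\log 2|A|)$ shells are occupied.

Fix a shell and put $\rho=2^j/8n^2$. On this shell, the values of each $\phi_l$ form a set of diameter at most $2^{j+1}$ in a coset of our group. By Lemma \ref{cover}, they are covered by at most $(65n^2)^r$ balls of radius $\rho/2$. So the shell splits into at most $(65n^2)^{nr}$ pieces, on each of which all the $\phi_l$ vary by at most $\rho$. The claim applies to each piece, with $\vec a$ any of its points and $\rho_0=\rho_1/8n^2$.
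\end{proof}

\begin{proof}[Proof of Lemma \ref{fibre}]
Fix $m$ and start with the irreducible components of the hypersurface $F=m$. Whenever one of our varieties is not a translate of a subtorus, replace it by the components of its intersections with the hypersurfaces from Lemma \ref{step}. This lowers its dimension, and B\'ezout's theorem controls the number and the degrees of the components. After at most $n-1$ rounds, the solutions of $F=m$ in $(A')^n$ are covered by $O_{d,n}(\Theta^n)$ translates of subtori, each contained in $F=m$.

Let $\vec x$ lie on one of these translates of positive dimension. Then there is a non-zero $\vec w\in\mathbb{Z}^n$ such that
\[ \sum_{\alpha\in\cI}c_\alpha\vec x^\alpha t^{\langle\alpha,\vec w\rangle}=m\quad\text{for all }t\ne0. \]
Since $\cI$ spans $\mathbb{Q}^n$, some exponent $\langle\alpha,\vec w\rangle$ is non-zero. The coefficient of that power of $t$ is a vanishing subsum, so $\vec x\in\cZ$. Only the translates that are points remain.
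\end{proof}

\section{Proofs of Proposition \ref{large} and Theorem \ref{main}}

\begin{proof}[Proof of Proposition \ref{large}]
By Lemma \ref{pfr}, $A$ is covered by $t\le(2K)^{O(1)}$ cosets of a group $\Gamma$ of rank $O(\log 2K)$. Suppose that $\vec x,\vec y\in A^n\setminus\cZ$ and $F(\vec x)=F(\vec y)$. Partition the $2M$ terms of $F(\vec x)-F(\vec y)$ into minimal vanishing subsums. Each of these contains terms from both $F(\vec x)$ and $F(\vec y)$.

Suppose that one of them contains two terms $c_\alpha\vec x^\alpha$ and $c_\beta\vec x^\beta$. We divide it by $-c_\beta\vec x^\beta$ and fix the cosets of the coordinates of $\vec x$ and $\vec y$, which can be done in at most $t^{2n}$ ways. Lemma \ref{av} then shows that $\vec x^{\alpha-\beta}$ belongs to a set $\Sigma$ of size $(2K)^{O_{d,n}(1)}$ depending only on $F$ and $A$. The same holds with $\vec y$ in place of $\vec x$.

Let $\mathcal{G}$ be the set of $\vec x\in A^n\setminus\cZ$ with $\vec x^{\alpha-\beta}\notin\Sigma$ for all distinct $\alpha,\beta\in\cI$. By the Schwartz--Zippel lemma,
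\[ |A^n\setminus\mathcal{G}|\le(2K)^{O_{d,n}(1)}|A|^{n-1}\le|A|^n/2, \]
provided that $C'$ is large enough. If $\vec x,\vec y\in\mathcal{G}$ and $F(\vec x)=F(\vec y)$, then each minimal subsum has exactly one term from each side. So the terms of $F(\vec y)$ are a permutation of those of $F(\vec x)$. By \eqref{fin}, $F$ is $O_{d,n}(1)$-to-one on $\mathcal{G}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{large}, we may assume that
\[ \log 2|A|\ll_{d,n}\log 2K\ll K. \]
Lemma \ref{pfr} gives a set $A'\subseteq A$ with $|A'|\ge(2K)^{-O(1)}|A|$ in a coset of a group of rank at most $r$, where $1\le r\ll\log 2K$. Lemma \ref{scales} with $k=\lceil\log 2|A|\rceil$, together with the Pl\"unnecke--Ruzsa inequality, yields
\[ J(A'/A')\le3k(K^{2k}|A|)^{1/k}\ll_{d,n}K^3. \]
Hence Lemma \ref{spt} gives
\[ |F(A',\dots,A')|\gg_{d,n}|A|^n(2K)^{-O(n\log 2dM)}. \]
On the other hand, the quantity $\Theta$ of \S5 satisfies $\Theta\ll_{d,n}(2K)^{O(n\log 2n)}$. So Lemma \ref{fibre} and \eqref{count} give
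\[ |F(A',\dots,A')|\gg_{d,n}|A|^n(2K)^{-O(n^2\log 2n)}. \]
We take the better of these bounds and absorb the power of $2$ into the implied constant.
\end{proof}

\section{Proof of Theorem \ref{bc}}

We first prove a statement for general polynomials. It is a quantitative form of \cite[Theorem 1.4]{Mu}.

\begin{Proposition}\label{iter}
There is an absolute constant $C$ such that the following holds. Let $F$ be as in Theorem \ref{main}, let $l\in\mathbb{N}$ and $b>0$, and let $A\subseteq\mathbb{C}$ be a finite set with $|A^{(2^l)}|\le|A|^b$. Then
\[ |F(A,\dots,A)|\gg_{d,n,l}|A|^{n-Cbn(\log 2dM)/l}. \]
\end{Proposition}

\begin{proof}
Put $K=|A|^{b/l}$, so that $|A^{(2^l)}|\le K^l$. The reductions of \S2 preserve this inequality. The product of the $l$ ratios $|A^{(2^{i+1})}|/|A^{(2^i)}|$, for $0\le i<l$, is at most $K^l$. Hence one of the sets $B=A^{(2^i)}$ satisfies $|B\cdot B|\le K|B|$. As $B$ contains a dilate of $A$, Lemma \ref{pfr} gives $A'\subseteq A$ with $|A'|\ge(2K)^{-O(1)}|A|$ in a coset of a group of rank $O(\log 2K)$. Since $2^l\ge2l$, Lemma \ref{scales} gives
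\[ J(A'/A')\le3\cdot2^l|A^{(2^l)}|^{2/2^l}\ll_lK. \]
The result now follows from Lemma \ref{spt}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bc}]
We may assume that $k$ is large. Let $l$ be the largest integer with $2^l\le k$. With $C$ as in Proposition \ref{iter}, let $n$ be the largest integer with $Cn\log 2n\le l$. Then $n\le k$ and $n\gg\log k/\log\log k$.

If $|A^{(2^l)}|>|A|^{n/2}$, then $|A^{(k)}|>|A|^{n/2}$. Otherwise we apply Proposition \ref{iter} with $F=x_1+\dots+x_n$ and $b=n/2$, and obtain
\[ |kA|\ge|nA|\gg_k|A|^{n/2}. \qedhere \]
\end{proof}

\end{document}
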